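# A short proof of the regularity of plurisubharmonic geodesics and rooftop envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nezza and Rashkovskii proved continuity, Hölder and $C^{1,1}$ estimates for plurisubharmonic geodesics on bounded domains. We derive these estimates from two short lemmas, each proved by writing down one plurisubharmonic function. We use no Jensen measures and no Monge–Ampère theory. The argument also improves the boundary growth of the Hessian on the ball from $\mathrm{dist}^{-2}$ to the sharp rate $\mathrm{dist}^{-3/2}$.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded domain and $d(z)=\operatorname{dist}(z,\partial\Omega)$. Put
$$\mathcal A=\{1<|\zeta|<e\},\qquad t=\log|\zeta|,\qquad D=\Omega\times\mathcal A .$$
Let $u_0,u_1$ be bounded plurisubharmonic (psh) functions on $\Omega$. Call a psh function $v$ on $D$ *admissible* if $\limsup v(z,\zeta)\le u_j(z)$ as $t\to j$, for every $z\in\Omega$ and $j=0,1$. Let $U$ be the supremum of the admissible functions. The *geodesic* from $u_0$ to $u_1$ is $u_t(z)=U(z,e^t)$. Set
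$$\Psi(z,\zeta)=(1-t)\,u_0(z)+t\,u_1(z).$$

The domain $\Omega$ is *B-regular* if every continuous function on $\partial\Omega$ extends to a psh function continuous on $\overline\Omega$ [Si]. It is *strongly pseudoconvex* if $\Omega=\{\rho<0\}$, where $\rho$ is $C^2$ and strictly psh near $\overline\Omega$, and $\nabla\rho\ne0$ on $\partial\Omega$.

**Theorem.**

**(a)** *$U$ is the largest psh function on $D$ with $U\le\Psi$.*

**(b)** *If $\Omega$ is B-regular and $u_0,u_1\in C(\overline\Omega)$, then $U$ extends continuously to $\overline D$, and $U=\Psi$ on $\partial D$.*

**(c)** *If $\Omega$ is strongly pseudoconvex and $u_0,u_1$ are $\alpha$-Hölder on $\overline\Omega$, $0<\alpha\le1$, then $u_t$ is $\frac\alpha2$-Hölder on $\overline\Omega$, uniformly in $t\in[0,1]$.*

**(d)** *If, in addition, $u_1-u_0$ is constant on $\partial\Omega$, then $u_t$ is $\alpha$-Hölder on $\overline\Omega$, uniformly in $t\in[0,1]$.*

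**(e)** *Let $\Omega$ be the unit ball $\mathbb B$. Suppose that, for $j=0,1$ and all $x,y,z\pm h\in\mathbb B$,*
$$|u_j(x)-u_j(y)|\le A|x-y|,\qquad u_j(z+h)+u_j(z-h)-2u_j(z)\le A|h|^2. \tag{1}$$
*(This holds for some $A$ if $u_0,u_1\in C^{1,1}(\overline{\mathbb B})$.) Then each $u_t$ is in $C^{1,1}_{\rm loc}(\mathbb B)$, and its real Hessian satisfies*
$$\|\nabla^2u_t(z)\|\le 35A\,(1-|z|^2)^{-3/2}\quad\text{for a.e. }z\in\mathbb B.$$

### Previous results

The best previous results for general boundary values are those of Di Nezza and Rashkovskii [DR].

- Their Theorem A is (a), for hyperconvex $\Omega$, together with (b).
- Their Theorem B is (c), together with the Lipschitz conclusion of (d) for $C^{1,1}$ data.
- Their Theorem C is (e) for $C^{1,1}$ data, with the bound $C\,d^{-2}$ on the complex Hessian.

For zero boundary values, Abja [Ab] had proved continuity, a Lipschitz estimate, and the interior $C^{1,1}$ estimate on the ball. Abja and Dinew [AD] treat toric data on Reinhardt domains. Dinew [Di, Proposition 5] proved local semiconcavity of the envelope of a Lipschitz semiconcave obstacle on the ball.

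The only proof of (b) and (c) in this generality that I know is the one in [DR]. For (b), it determines the Jensen measures on each face of $\partial D$, applies Wikström's extension theorem [Wi], and then applies Walsh's continuity theorem [Wa]. For (c), it starts from (b), solves an auxiliary Monge–Ampère problem for each boundary point, and invokes the Hölder regularity theorem of Bedford and Taylor [BT]. It then compares $U$ with its translates.

### What is new

The main point is Lemma 1. It says that a psh function exceeding $\Psi$ by at most $\theta(|z-p|)$ can exceed $U$ at $p$ by at most $\theta(\sqrt{-\rho(p)})$.

Applied to the function $\Psi(p,\zeta)$, the lemma replaces the Jensen measures, the extension theorem, the auxiliary Monge–Ampère problems and the Bedford–Taylor theorem. Only the translation step remains, and we prove it in a form that needs no prior continuity of $U$. Applied to an average over two quadratic self-maps of the ball, Lemma 1 gives (e).

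Apart from real-variable calculus, the proof uses only the first properties of psh functions. These are the maximum principle and stability under sums, maxima, regularized suprema, convolution, holomorphic pull-back and convex increasing composition.

The statement also improves on [DR] in two places: (d) needs only Hölder data, and the exponent in (e) is $3/2$. For $n\ge2$, the exponents in (c) and (e) are optimal (§6).

### Borrowed ideas

With its centre $p$ on the boundary, the function used in Lemma 1 is a standard barrier for the Dirichlet problem; see [BT] and Charabati [Ch]. Here it is centred at an interior point and used to correct an arbitrary approximate minorant. Lemma 2 is Walsh's translation idea [Wa]. The Lipschitz bound in $t$ is Berndtsson's [Be]. The vector field in §4 is the infinitesimal form of the ball automorphisms used in [BT].

## 2. Part (a) and the two lemmas

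**Proof of (a).** For fixed $z$, the function $\Psi(z,\cdot)$ is harmonic on $\mathcal A$, with boundary values $u_0(z)$ and $u_1(z)$. By the maximum principle on $\mathcal A$, a psh function $v$ is admissible if and only if $v\le\Psi$. Since $\Psi$ is bounded and upper semicontinuous, the upper semicontinuous regularization $U^*$ is psh and satisfies $U^*\le\Psi$. Hence $U=U^*$. ∎

In particular $U$ is bounded. Like $\Psi$, it does not depend on $\arg\zeta$, so $u_t(z)$ is convex in $t$.

We shall use a function $\rho\in C(\overline\Omega)$ such that
$$\rho-|z|^2\ \text{ is psh in }\Omega,\qquad \rho=0\ \text{ on }\partial\Omega. \tag{2}$$
Such a $\rho$ is psh, hence $\rho\le0$.

- If $\Omega$ is B-regular, extend $-|z|^2$ from $\partial\Omega$ to a continuous psh function and add $|z|^2$.
- If $\Omega$ is strongly pseudoconvex, take a large multiple of the defining function. Then also $d\le-\rho\le Ld$ for some constant $L$.
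- If $\Omega=\mathbb B$, take $\rho=|z|^2-1$.

**Lemma 1 (localization).** *Let $\rho$ satisfy (2), let $p\in\Omega$, and let $\theta:[0,\infty)\to\mathbb R$ be continuous, concave and nondecreasing. If $v$ is psh on $D$ and*
$$v(z,\zeta)\le\Psi(z,\zeta)+\theta(|z-p|)\quad\text{on }D,$$
*then $v(p,\zeta)\le U(p,\zeta)+\theta\big(\sqrt{-\rho(p)}\big)$ for all $\zeta\in\mathcal A$.*

*Proof.* The function $\rho(z)-|z-p|^2$ is psh and nonpositive. The function $x\mapsto-\theta(\sqrt{-x})$ is convex and nondecreasing on $(-\infty,0]$. Therefore
$$v(z,\zeta)-\theta\Big(\sqrt{|z-p|^2-\rho(z)}\Big)$$
is psh. It is at most $\Psi$ because $\rho\le0$, so it is at most $U$. Put $z=p$. ∎

Suppose now that $u_0,u_1\in C(\overline\Omega)$. Choose a continuous, concave, nondecreasing function $\omega$ with $\omega(0)=0$ and $|u_j(x)-u_j(y)|\le\omega(|x-y|)$. For Hölder data, take $\omega(r)=Hr^\alpha$. In general, uniform continuity gives bounds $|u_j(x)-u_j(y)|\le\varepsilon+K_\varepsilon|x-y|$, and we take $\omega(r)=\inf_{\varepsilon>0}(\varepsilon+K_\varepsilon r)$. Then
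$$|\Psi(x,\zeta)-\Psi(y,\zeta)|\le\omega(|x-y|). \tag{3}$$

For fixed $p$, the function $v(z,\zeta)=\Psi(p,\zeta)$ is pluriharmonic on $D$. By (3), Lemma 1 applies to it with $\theta=\omega$. Since $p$ is arbitrary, we obtain
$$\boxed{\,0\le\Psi-U\le\omega\big(\sqrt{-\rho}\big)\quad\text{on }D.\,} \tag{4}$$

The second lemma turns such a bound into a modulus of continuity. Define the boundary gap
$$g(\delta)=\sup\{\Psi(z,\zeta)-U(z,\zeta):\ (z,\zeta)\in D,\ d(z)<\delta\}.$$

**Lemma 2 (translation).** *If $x,y\in\Omega$ and $\delta=|x-y|>0$, then*
$$|U(x,\zeta)-U(y,\zeta)|\le\omega(\delta)+g(2\delta)\quad\text{for all }\zeta\in\mathcal A.$$

*Proof.* Put $h=y-x$. The open sets
$$G=\{z\in\Omega:z+h\in\Omega\},\qquad N=\{z\in\Omega:d(z)<2\delta\}$$
cover $\Omega$. On $G\times\mathcal A$, the function
$$w(z,\zeta)=U(z+h,\zeta)-\omega(\delta)-g(2\delta)$$
is psh, and $w\le\Psi-g(2\delta)$ by (3). In particular, $w\le U$ on $(G\cap N)\times\mathcal A$.

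Thus $\max(U,w)$ on $G\times\mathcal A$ and $U$ on $N\times\mathcal A$ agree on the overlap, and together they define a psh function on $D$. This function is at most $\Psi$, so it is at most $U$. Hence $w(x,\zeta)\le U(x,\zeta)$. Now exchange $x$ and $y$. ∎

## 3. Proof of (b), (c) and (d)

**Proof of (c).** Take $\omega(r)=Hr^\alpha$. By (4), $g(\delta)\le H(L\delta)^{\alpha/2}$. Lemma 2 gives
$$|u_t(x)-u_t(y)|\le H|x-y|^\alpha+H(2L|x-y|)^{\alpha/2}.$$
Since $\Omega$ is bounded, this is a uniform $\frac\alpha2$-Hölder estimate, and it extends to $\overline\Omega$. ∎

**Proof of (d).** Let $u_1-u_0=c$ on $\partial\Omega$. Comparison with a nearest boundary point gives
$$|u_1-u_0-c|\le2Hd^\alpha\le2H(-\rho)^\alpha.$$
The function $w=u_0+ct-2H(-\rho)^\alpha$ is psh on $D$, and
$$\Psi-w=t(u_1-u_0-c)+2H(-\rho)^\alpha$$
lies between $0$ and $4H(-\rho)^\alpha$. Hence $w\le U$, and $g(\delta)\le4H(L\delta)^\alpha$. Lemma 2 gives
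$$|u_t(x)-u_t(y)|\le H\big(1+4(2L)^\alpha\big)|x-y|^\alpha. \qquad ∎$$

**Proof of (b).** By (4), $g(\delta)\to0$ as $\delta\to0$. By Lemma 2, the functions $u_t$ have a common modulus of continuity on $\Omega$.

Let $M=\sup|u_1-u_0|$. For $j=0,1$, the function $u_j-M|t-j|$ is psh on $D$ and at most $\Psi$. Therefore
$$u_j-M|t-j|\le U\le\Psi\le u_j+M|t-j|. \tag{5}$$
So the convex function $t\mapsto u_t(z)$ is continuous on $[0,1]$, and its slopes at both endpoints lie in $[-M,M]$. It is therefore $M$-Lipschitz.

Thus $U$ is uniformly continuous on $D$ and extends continuously to $\overline D$. By (4) and (5), the extension equals $\Psi$ on $\partial D$. ∎

**Remark 1.** B-regularity can equivalently be defined by strong barriers: each $q\in\partial\Omega$ has a psh function $\rho_q$ that tends to $0$ at $q$ and has negative supremum outside every neighbourhood of $q$. Our proof does not depend on this equivalence. Given $\varepsilon>0$, the psh function $\Psi(q,\zeta)-\varepsilon+K\rho_q(z)$ is at most $\Psi$ for large $K$. So $\Psi-U\le3\varepsilon$ for $z$ near $q$ and all $\zeta$. Compactness of $\partial\Omega$ gives $g(\delta)\to0$, which is all that (b) takes from (4).

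## 4. Proof of (e)

Write $\langle z,a\rangle=\sum z_k\bar a_k$. Fix $p\in\mathbb B$ and put $s=1-|p|^2$. Let $h\in\mathbb C^n$ satisfy $\varepsilon:=|h|/s\le1/10$. We shall prove
$$u_t(p+h)+u_t(p-h)-2u_t(p)\le35A\,s^{-3/2}|h|^2. \tag{6}$$
Throughout, $r=|z-p|$.

**Step 1: two self-maps of the ball.** The real-linear map $a\mapsto a-\langle p,a\rangle p$ satisfies $|a-\langle p,a\rangle p|\ge s|a|$, so it is bijective. Hence there is an $a$ with $|a|\le\varepsilon$ such that the holomorphic vector field
$$X(z)=a-\langle z,a\rangle z$$
satisfies $X(p)=h$. On $\overline{\mathbb B}$ we have $|X(z)-X(p)|\le2|a|r$, and so $|X(z)|\le\varepsilon(s+2r)$. Define
$$F_\pm(z)=z-10\varepsilon^2(z-p)\pm X(z).$$
Then $F_\pm(p)=p\pm h\in\mathbb B$. Since $10\varepsilon^2\le\varepsilon$, we have $|F_\pm(z)-z|\le\varepsilon(s+3r)$ on $\overline{\mathbb B}$.

For $|z|=1$,
$$\operatorname{Re}\langle X(z),z\rangle=0,\qquad 2\operatorname{Re}\langle z-p,z\rangle=s+r^2.$$
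Also $(s+3r)^2\le10(s^2+r^2)\le10(s+r^2)$. Therefore, on the unit sphere,
$$|F_\pm(z)|^2\le1-10\varepsilon^2(s+r^2)+\varepsilon^2(s+3r)^2\le1 .$$
Since $|F_\pm(p)|<1$, the strong maximum principle gives $F_\pm(\mathbb B)\subset\mathbb B$.

**Step 2: localization.** The function
$$v(z,\zeta)=\tfrac12\big[U(F_+(z),\zeta)+U(F_-(z),\zeta)\big]$$
is psh on $D$. Each $\Psi(\cdot,\zeta)$ satisfies (1). The midpoint of $F_+(z)$ and $F_-(z)$ is at distance $10\varepsilon^2r$ from $z$. Using $U\le\Psi$, and then $s+2r\le5$, we get
$$2v\le2\Psi+20A\varepsilon^2r+A|X|^2\le2\Psi+A\varepsilon^2(5s+30r).$$
Apply Lemma 1 with $\rho=|z|^2-1$ and $\theta(r)=\frac12A\varepsilon^2(5s+30r)$. This gives
$$2v(p,\zeta)-2U(p,\zeta)\le A\varepsilon^2(5s+30\sqrt s)\le35A\varepsilon^2\sqrt s,$$
which is (6).

**Step 3: the Hessian bound.** This step is standard. Fix $z_0\in\mathbb B$ and $K>35A(1-|z_0|^2)^{-3/2}$. By (6), on a fixed small ball around $z_0$, all sufficiently fine mollifications $\phi$ of $u_t$ satisfy $\nabla^2\phi(\xi,\xi)\le K|\xi|^2$ for every $\xi$. Since $\phi$ is psh,
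$$\nabla^2\phi(\xi,\xi)\ge-\nabla^2\phi(i\xi,i\xi)\ge-K|\xi|^2.$$
So $\|\nabla^2\phi\|\le K$ there. In the limit, $u_t$ is $C^1$ on that ball, with $K$-Lipschitz gradient. By Rademacher's theorem, its Hessian exists almost everywhere and obeys the stated bound. ∎

By Fubini's theorem, the second $z$-derivatives of $U$ exist almost everywhere in $D$. Since $(1-|z|^2)^{-3/2}\le d(z)^{-2}$, this contains Theorem C of [DR].

**Remark 2.** The proofs of (a), (c) and (e) apply unchanged to continuous endpoints that are not psh. Taking $u_0=u_1=f$ shows that (c) and (e) hold for the psh envelope of an obstacle $f$. The Lipschitz case of (d) also holds for $C^{1,1}(\overline\Omega)$ endpoints that are not psh: add $K\rho$ to $w$, with $K$ so large that $u_0+K\rho$ is psh.

## 5. Rooftop envelopes

Let $P(u_0,u_1)$ be the largest psh minorant of $\min(u_0,u_1)$ on $\Omega$. To pass from geodesics to rooftop envelopes, [DR, Theorem D] uses the Darvas–Rubinstein formula [DaR]. For completeness we include its standard proof, for which no novelty is claimed.

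We need Kiselman's minimum principle [Ki]: *if $V$ is bounded and psh on $\Omega\times\mathcal A$ and does not depend on $\arg\zeta$, then $\inf_\zeta V(\cdot,\zeta)$ is psh on $\Omega$.*

**Proposition.** *For $c\in\mathbb R$, let $P^c=P(u_0,u_1-c)$. Then, on $\Omega$,*
$$P^c=\inf_{0<t<1}(u_t-ct),\qquad u_t=\sup_{c\in\mathbb R}(P^c+ct)\quad(0<t<1).$$
*Under the hypotheses of (b), $P^c$ extends continuously to $\overline\Omega$ and both formulas hold there.*

*Proof.* The function $P^c+ct$ is psh and at most $\Psi$, so $P^c\le u_t-ct$. Conversely, $\inf_t(u_t-ct)$ is psh by Kiselman's principle. It is at most $\inf_t(\Psi-ct)=\min(u_0,u_1-c)$, hence at most $P^c$. This proves the first formula.

In case (b), the infimum is continuous on $\overline\Omega$, because $U$ is uniformly continuous on $\overline D$. So the first formula extends to $\overline\Omega$.

At each point, the second formula follows from the first, since a convex function of $t$ is the supremum of its affine minorants. ∎

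**Corollary.** *Parts (c), (d) and (e) hold with $P(u_0,u_1)$ in place of $u_t$, with the same constants.*

*Proof.* We have $P(u_0,u_1)=\inf_tu_t$. A common modulus of continuity passes to the infimum, and so does inequality (6). Since $P(u_0,u_1)$ is psh, Step 3 of §4 applies to it. ∎

This contains the Corollary in the introduction of [DR]. It also shows that $P(u_0,u_1)\in C^{1,1}_{\rm loc}(\mathbb B)$ for $C^{1,1}$ data, as asked in [DR, §5.3]. That qualitative fact can also be deduced from [Di, Proposition 5].

## 6. Sharpness

Let $\Omega=\mathbb B\subset\mathbb C^2$. For $n>2$, append zero coordinates.

**The exponent $\alpha/2$ in (c).** Take $u_0=0$ and $u_1=|z_2|^\alpha$. For $0<R<1$, the function
$$\zeta\mapsto U\big((\sqrt{1-R^2},\,R/\zeta),\,\zeta\big)$$
is subharmonic on $\mathcal A$ and at most $tR^\alpha e^{-\alpha t}$. By the maximum principle, it is at most $tR^\alpha e^{-\alpha}$.

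Put $\zeta=\sqrt e$ and $z=(\sqrt{1-R^2},R/\sqrt e)$. Then $d(z)\le R^2$, and
$$\tfrac12u_1(z)-u_{1/2}(z)\ge\tfrac12\big(e^{-\alpha/2}-e^{-\alpha}\big)R^\alpha .$$
The function $\frac12u_1-u_{1/2}$ vanishes on $\partial\mathbb B$ by (b), and $u_1$ is $\alpha$-Hölder. Letting $R\to0$ shows that $u_{1/2}$ is not $\beta$-Hölder for any $\beta>\alpha/2$.

**The exponent $3/2$ in (e).** Take $u_1=-u_0=\operatorname{Re}z_2$. For $0\le x<1$, put $f(x)=u_{1/2}(x,0)$ and $R=\sqrt{1-x^2}$. On the analytic disc
$$\tau\mapsto\big((x,R\tau),\,e^{(1-\tau)/2}\big)\in D,\qquad|\tau|<1,$$
we have $\Psi=-R(\operatorname{Re}\tau)^2$. The sub-mean value inequality for $U$ gives $f(x)\le-\frac12\sqrt{1-x^2}$. By (b), $f(x)\to0$ as $x\to1$.

Suppose that $\|\nabla^2u_{1/2}\|\le Cd^{-\gamma}$ with $1<\gamma<3/2$. Integrating twice gives $|f(x)|\le C'(1-x)^{2-\gamma}$, which contradicts the preceding bound as $x\to1$. So the exponent $3/2$ cannot be lowered, even for linear data. The same example shows that the boundary hypothesis in (d) cannot be dropped.

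## References

[Ab] S. Abja, *Geometry and topology of the space of plurisubharmonic functions*, J. Geom. Anal. 29 (2019), 510–541.

[AD] S. Abja and S. Dinew, *Regularity of geodesics in the spaces of convex and plurisubharmonic functions*, Trans. Amer. Math. Soc. 374 (2021), 3783–3800; Part II, Comm. Anal. Geom. 34 (2026), 395–421; Part III, arXiv:2611.04793.

[BT] E. Bedford and B. A. Taylor, *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. 37 (1976), 1–44.

[Be] B. Berndtsson, *A Brunn–Minkowski type inequality for Fano manifolds and some uniqueness theorems in Kähler geometry*, Invent. Math. 200 (2015), 149–200.

[Ch] M. Charabati, *Hölder regularity for solutions to complex Monge–Ampère equations*, arXiv:1403.3666.

[DaR] T. Darvas and Y. A. Rubinstein, *Kiselman's principle, the Dirichlet problem for the Monge–Ampère equation, and rooftop obstacle problems*, J. Math. Soc. Japan 68 (2016), 773–796.

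[Di] S. Dinew, *Regularity of the plurisubharmonic envelope in strictly pseudoconvex domains*, arXiv:1703.07727.

[DR] E. Di Nezza and A. Rashkovskii, *Regularity of rooftop envelopes*, arXiv:2604.18855.

[Ki] C. O. Kiselman, *The partial Legendre transformation for plurisubharmonic functions*, Invent. Math. 49 (1978), 137–148.

[Si] N. Sibony, *Une classe de domaines pseudoconvexes*, Duke Math. J. 55 (1987), 299–319.

[Wa] J. B. Walsh, *Continuity of envelopes of plurisubharmonic functions*, J. Math. Mech. 18 (1968), 143–148.

[Wi] F. Wikström, *Jensen measures and boundary values of plurisubharmonic functions*, Ark. Mat. 39 (2001), 181–200.
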